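# A short proof of the hyper-hemispherical bound for Dirac eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi bounded the smallest Dirac eigenvalue of a compact spin manifold with boundary in terms of its hyper-hemispherical radius, and showed that equality characterizes round hemispheres. We give a short proof of the full theorem. The proof is the same in all dimensions. It uses no index formula, no Killing spinors, no theorem on nodal sets and no Reshetnyak-type rigidity theorem.

## 1. Introduction

Let $M$ be a connected compact Riemannian spin manifold of dimension $n\ge2$, with nonempty boundary and inward unit normal $\nu$. Let $\Sigma M$ be the spinor bundle if $n$ is even, and two copies of it with off-diagonal Clifford multiplication if $n$ is odd. Write $c$ for Clifford multiplication and $D$ for the Dirac operator.

Fix any *chirality operator* $G$, that is, a parallel unitary involution of $\Sigma M$ that anticommutes with $c$. Let $\lambda\ge0$ be the smallest absolute value of an eigenvalue of $D$ under the *chirality boundary condition*
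$$c(\nu)G\varphi=\varphi\quad\text{on }\partial M .$$

Let $S^n_+=\{(y_0,\dots,y_n)\in S^n: y_0\ge0\}$. Call a map $f=(f_0,\dots,f_n):M\to S^n_+$ *admissible* if it is Lipschitz, sends $\partial M$ to $\partial S^n_+$, and has nonzero degree. The *hyper-hemispherical radius* is
$$\operatorname{Rad}(M)=\sup\{1/\operatorname{Lip}(f): f\text{ admissible}\}.$$

**Theorem** (Shi [16, Theorem 1.1]). *We have*
$$\lambda^2\le\frac{n^2}{4\operatorname{Rad}(M)^2}.$$
*Equality holds if and only if $M$ is isometric to the round hemisphere of radius $\operatorname{Rad}(M)$.*

### Previous work and what is new

Upper bounds of this kind go back to Vafa–Witten [17] and Baum [6]. Bär [3] proved the analogous theorem for closed manifolds. Shi's proof adapts Bär's, and is to my knowledge the only previous proof of the theorem above.

The contribution here is the proof. Like the earlier ones, it obtains a test spinor from the degree of $f$ and then examines equality. The steps compare as follows.

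| Step | In [16] | Here |
|---|---|---|
| Set-up | Lipschitz pull-back of the spinor bundle of $S^n_+$, trivialized by Killing spinors | Constant anticommuting matrices |
| Existence of the test spinor | Boundary theory of [1]; Lott's index formula [15] for even $n$; the index formula of [5] and Atiyah–Singer for odd $n$ | A reflection, Hopf's extension theorem, a Gaussian and the Fredholm alternative |
| Rigidity | Nodal set theorem [2]; an orientation argument for each parity; Reshetnyak rigidity [12] | An explicit formula for $f$ in terms of the spinor, and one divergence identity |

Several ingredients have precedents.

- Constant Clifford matrices are used in scalar curvature comparison in [7, 8, 13, 14].
- Lemma 2 below is a nonvanishing statement for Lipschitz boundary data. For smooth data, Cecchini, Hirsch and Zeidler [8, Appendix A] compute the corresponding index in all dimensions, using a potential together with cutting and pasting. We prove the lemma directly by Witten's deformation [18].
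- Clifford relations between an extremal map and a spinor also occur in rigidity theorems for fill-ins [8, 9]. There, curvature hypotheses make the spinor parallel for a suitable connection. Here there are no such hypotheses.

### Standard facts used

Besides the Lichnerowicz formula $D^2=\nabla^*\nabla+\mathrm{scal}/4$, we use the following.

**(A)** On the $H^1$ sections satisfying the chirality boundary condition, $D$ is self-adjoint with discrete spectrum. Its eigenspinors are smooth up to the boundary. See [4, 10].

**(B)** *Fredholm alternative.* A compact perturbation of an isomorphism of Hilbert spaces is injective if and only if it is surjective. By Rellich's theorem, every bounded endomorphism field defines a compact operator $H^1\to L^2$.

**(C)** *Hopf's extension theorem* [11, Chapter 5, §1]. Let $N$ be a connected compact oriented $n$-manifold with boundary, $n\ge2$. A continuous map $\partial N\to\mathbb R^n\setminus\{0\}$ of total degree zero extends to a continuous map $w_0:N\to\mathbb R^n\setminus\{0\}$.

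If the boundary map in (C) is Lipschitz, the extension can be taken Lipschitz. Indeed, take any Lipschitz extension $w_1:N\to\mathbb R^n$, and add a smooth map that vanishes on $\partial N$ and is uniformly close to $w_0-w_1$.

## 2. Set-up

We write $\langle\cdot,\cdot\rangle$ for the real part of a Hermitian metric, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the associated $L^2$ product and norm. We set $\Delta=\operatorname{div}\operatorname{grad}$, and $e_1,\dots,e_n$ denotes an orthonormal tangent basis.

Choose pairwise anticommuting Hermitian involutions $\sigma_0,\dots,\sigma_n$ of some $\mathbb C^m$. On the bundle $S=\Sigma M\otimes\mathbb C^m$, let $c$, $\nabla$ and $D$ act on the first factor, and put
$$\gamma_j=G\otimes\sigma_j,\qquad \gamma(a)=\sum_{j=0}^n a_j\gamma_j\quad(a\in\mathbb R^{n+1}).$$
The $\gamma_j$ are parallel Hermitian involutions. They anticommute with each other and with every $c(v)$. In particular,
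$$\langle\gamma(a)\xi,\gamma(b)\xi\rangle=\langle a,b\rangle\,|\xi|^2 .\tag{1}$$
If $w:M\to\mathbb R^{n+1}$ is Lipschitz, then $\gamma(w)$ preserves $H^1$, and the product rule gives
$$D\,\gamma(w)+\gamma(w)\,D=K_w:=\sum_{i=1}^n c(e_i)\,\gamma(dw(e_i)).\tag{2}$$
Here $K_w$ is a bounded endomorphism field.

For sections $\xi,\eta$, the vector field $Y$ defined by $\langle Y,v\rangle=\langle c(v)\xi,\eta\rangle$ satisfies
$$\operatorname{div}Y=\langle D\xi,\eta\rangle-\langle\xi,D\eta\rangle .\tag{3}$$
Integrating gives Green's formula on $H^1$:
$$(D\xi,\eta)-(\xi,D\eta)=\int_{\partial M}\langle\xi,c(\nu)\eta\rangle.\tag{4}$$

Let
$$\mathcal D=\{\varphi\in H^1(S):\ c(\nu)\gamma_0\varphi=\varphi\text{ on }\partial M\}.$$
Diagonalizing $\sigma_0$ splits $D|_{\mathcal D}$ into copies of the Dirac operator of $\Sigma M$ with the boundary conditions $c(\nu)G\varphi=\pm\varphi$. The map $G$ interchanges these two conditions and anticommutes with $D$. So by (A), $D$ is self-adjoint on $\mathcal D$, and
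$$\|D\varphi\|\ge\lambda\|\varphi\|\qquad(\varphi\in\mathcal D).\tag{5}$$
If equality holds in (5), then $\varphi$ is a sum of eigenspinors for $\pm\lambda$. In that case $\varphi$ is smooth and $D^2\varphi=\lambda^2\varphi$.

The test spinor is supplied by the following proposition, which we prove in Section 4.

**Proposition 1.** *For every admissible $f$ there are a sign $\varepsilon=\pm1$ and a nonzero $\varphi\in\mathcal D$ such that*
$$\gamma(f)\varphi=\varepsilon\varphi,\qquad\gamma(f)D\varphi=\varepsilon D\varphi .\tag{6}$$

## 3. Proof of the theorem

Admissible maps exist: cone off a degree-one map $\partial M\to S^{n-1}$ in a collar. The degree is locally constant in the uniform topology. So by Arzelà–Ascoli, some admissible $f$ has least Lipschitz constant, and this constant is positive. Rescale the metric so that
$$\operatorname{Rad}(M)=\operatorname{Lip}(f)=1.$$

### The inequality

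Take $\varepsilon$ and $\varphi$ from Proposition 1. By (2) and (6), $K_f\varphi=2\varepsilon D\varphi$. Thus, almost everywhere,
$$\psi:=\frac{2\varepsilon}{n}D\varphi=\frac1n\sum_{i=1}^n c(e_i)\,\gamma(df(e_i))\,\varphi .\tag{7}$$
The $i$-th summand has length $|df(e_i)|\,|\varphi|\le|\varphi|$. Hence $|\psi|\le|\varphi|$, and (5) gives $\lambda\le n/2$.

### Equality forces a hemisphere

Suppose $\lambda=n/2$. Then equality holds in (5), so $\varphi$ and $\psi$ are smooth. Since $|\psi|\le|\varphi|$ and $\|\psi\|=\|\varphi\|$, we have everywhere
$$|\psi|=|\varphi|,\qquad D\varphi=\frac{n\varepsilon}2\,\psi,\qquad D\psi=\frac{n\varepsilon}2\,\varphi .\tag{8}$$
Let $\Omega$ be the nonempty open set where $\varphi\ne0$.

*Step 1: $f$ is smooth on $\Omega$.* By (1), (6) and (8),
$$\varepsilon f_j|\varphi|^2=\langle\gamma_j\varphi,\varphi\rangle=\langle\gamma_j\psi,\psi\rangle\qquad(0\le j\le n).\tag{9}$$
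So $f_j=\varepsilon\langle\gamma_j\varphi,\varphi\rangle/|\varphi|^2$ is smooth on $\Omega$. In particular, (7) holds at every point of $\Omega$.

*Step 2: $df$ is isometric on $\Omega$.* Formula (7) expresses $\psi$ as the average of $n$ vectors of length at most $|\varphi|=|\psi|$. Therefore each of them equals $\psi$. Since $e_1$ can be any unit vector, and $c(e_1)^2=-1$, we get
$$\gamma(df(v))\varphi=-c(v)\psi\qquad(v\in T\Omega).\tag{10}$$
Taking lengths gives $|df(v)|=|v|$. The coordinate functions on $S^n$ satisfy $\Delta y_j=-ny_j$, so it follows that $\Delta f_j=-nf_j$ on $\Omega$.

*Step 3: $\Omega=M$.* By (10) and (1), on $\Omega$ we have
$$\langle c(v)\gamma_j\varphi,\psi\rangle=\langle\gamma_j\varphi,\gamma(df(v))\varphi\rangle=|\varphi|^2\,df_j(v).$$
Apply (3) with $\xi=\gamma_j\varphi$ and $\eta=\psi$. Using (8) and (9), we obtain
$$\operatorname{div}\big(|\varphi|^2\operatorname{grad}f_j\big)=-\langle\gamma_jD\varphi,\psi\rangle-\langle\gamma_j\varphi,D\psi\rangle=-nf_j|\varphi|^2=|\varphi|^2\Delta f_j .$$
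Hence $df_j(\operatorname{grad}|\varphi|^2)=0$ for all $j$. As $df$ is injective, $d|\varphi|^2=0$ on $\Omega$. Outside $\Omega$ we also have $d|\varphi|^2=2\langle\nabla\varphi,\varphi\rangle=0$. So $|\varphi|$ is constant, and $\Omega=M$.

Thus $f$ is smooth up to the boundary, $df$ is everywhere isometric, and $f(\partial M)\subset\partial S^n_+$. By the inverse function theorem, $f$ is a local diffeomorphism of manifolds with boundary. Since $M$ is compact, $f$ is a covering. Since $M$ is connected and $S^n_+$ is simply connected, $f$ is an isometry.

### Hemispheres give equality

This follows from the Friedrich-type bound of Hijazi, Montiel and Roldán [10]. We recall the argument in the case needed. By scaling, it suffices to treat $M=S^n_+$.

Let $\varphi$ be an eigenspinor in $\Sigma M$ with eigenvalue $\pm\lambda$. Take $e_n=\nu$ along the boundary. The Lichnerowicz formula gives
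$$\|D\varphi\|^2=\|\nabla\varphi\|^2+\frac{n(n-1)}4\|\varphi\|^2+\int_{\partial M}\sum_{i<n}\langle c(\nu)c(e_i)\nabla_{e_i}\varphi,\varphi\rangle .$$
Along the equator, the Hermitian involution $c(\nu)G$ is parallel, fixes $\varphi$, and anticommutes with $c(\nu)c(e_i)$ for $i<n$. So the boundary integrand vanishes.

Now $|D\varphi|^2\le n|\nabla\varphi|^2$ yields $\lambda\ge n/2$. The identity map shows that $\operatorname{Rad}(M)\ge1$. Hence
$$\frac n2\le\lambda\le\frac n{2\operatorname{Rad}(M)}\le\frac n2 .$$
So $\operatorname{Rad}(M)=1$ and equality holds. $\qquad\blacksquare$

## 4. Existence of the test spinor

Let $f$ be admissible, and orient $M$ so that $k=\deg f>0$. Put $F=\gamma(f)$, so that $F^2=1$. We identify $\mathbb R^n$ with $\{0\}\times\mathbb R^n\subset\mathbb R^{n+1}$. Then $f|_{\partial M}$ maps to the unit sphere of $\mathbb R^n$ with total degree $k$.

For an oriented orthonormal basis $e_1,\dots,e_n$, the endomorphisms $\tau_i=c(e_i)\gamma_i$ are commuting Hermitian involutions. Their product
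$$\tau=\tau_1\cdots\tau_n=\pm\,c(e_1)\cdots c(e_n)\,\gamma_1\cdots\gamma_n$$
is independent of the basis and is parallel. It anticommutes with every $c(v)$, with $D$, and with $\gamma_1,\dots,\gamma_n$. It commutes with $\gamma_0$. Consequently $\tau\gamma_0$ commutes with $D$ and with every $\gamma(a)$.

Let $S^\pm$ be the $(\pm1)$-eigenbundles of $\tau$, and set
$$\mathcal H=\{\xi\in H^1(S):\ c(\nu)F\xi=-\xi\text{ on }\partial M\}.$$
Since $f_0=0$ on $\partial M$, the involution $\tau$ preserves $\mathcal H$. We write $\mathcal H=\mathcal H^+\oplus\mathcal H^-$ accordingly.

**Lemma 2.** *If $Z$ is a bounded endomorphism field that anticommutes with $\tau$, then $D+Z:\mathcal H\to L^2(S)$ is not bijective.*

### Proof of Proposition 1 from Lemma 2

On $\partial M$, $F$ anticommutes with both $c(\nu)$ and $\gamma_0$. So $F$ preserves $\mathcal D$. Consider
$$A=\tfrac12(D-FDF)=D-\tfrac12FK_f:\ \mathcal D\to L^2(S).$$
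This operator anticommutes with $F$, so $F$ preserves $\ker A$. If $A\varphi=0$ and $F\varphi=\varepsilon\varphi$, then $D\varphi=\varepsilon FD\varphi$, and (6) holds. It therefore suffices to show that $\ker A\ne0$. Since $A$ is a compact perturbation of the isomorphism $D+\sqrt{-1}$, by (B) it suffices to show that $A$ is not bijective.

As $f_0\ge0$, we can define the reflection
$$U=\frac{F+\gamma_0}{\sqrt{2+2f_0}} .$$
It has the form $\gamma(r)$ for a Lipschitz map $r:M\to S^n$, and it satisfies
$$U^2=1,\qquad UFU=\gamma_0,\qquad Uc(\nu)U=-c(\nu).$$
Hence $U\mathcal D=\mathcal H$. By (2),
$$-UAU=D+Z,\qquad Z=\tfrac12UFK_fU-UK_r,$$
and $Z$ is bounded.

The operator $UAU$ anticommutes with $UFU=\gamma_0$. It commutes with $\tau\gamma_0$, because $D$, $F$ and $U$ do. So it anticommutes with $\tau$, and therefore so does $Z$. By Lemma 2, $A$ is not bijective. $\qquad\blacksquare$

### Proof of Lemma 2

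We construct a Lipschitz map $w:M\to\mathbb R^n$ such that, for large $t$, the operator
$$B_t=D-t\gamma(w)$$
is injective but not surjective as a map $\mathcal H^-\to L^2(S^+)$. This proves the lemma. Indeed, if $D+Z$ were bijective, it would restrict to an isomorphism $\mathcal H^-\to L^2(S^+)$. Then $B_t$ would be a compact perturbation of an isomorphism, contradicting (B).

*Step 1: the potential.* Choose $k$ disjoint small geodesic balls in the interior of $M$. On each, take oriented normal coordinates $x$, and put
$$h=\tfrac12|x|^2,\qquad Q=\Delta h-K_x .$$
At a centre, in the coordinate basis,
$$Q=\sum_{i=1}^n(1-\tau_i).$$
On each joint eigenspace of the $\tau_i$ contained in $S^-$, some $\tau_i$ equals $-1$. So $Q\ge2$ on $S^-$ at the centres. Shrink the balls so that $Q\ge1$ on $S^-$ throughout them.

On the other hand, $Q$ has a kernel in $S^+$ at each centre. Indeed, $\gamma_i$ anticommutes with $\tau_i$ and commutes with the other $\tau_j$. Applying suitable $\gamma_i$ to any joint eigenvector therefore gives a nonzero vector fixed by all the $\tau_i$.

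The complement of the open balls is connected, since $n\ge2$. On its boundary, the maps $f|_{\partial M}$ and $x$ have total degree $k-k=0$. By (C), there is a Lipschitz map $w:M\to\mathbb R^n$ that equals $f$ on $\partial M$, equals $x$ on the balls, and vanishes only at their centres.

*Step 2: two identities.* Let $\xi\in\mathcal H$. By (4), (2) and the boundary condition,
$$2(D\xi,\gamma(w)\xi)=(K_w\xi,\xi)-\int_{\partial M}|\xi|^2 .$$
Therefore
$$\|B_t\xi\|^2=\|D\xi\|^2+t^2\int_M|w|^2|\xi|^2-t(K_w\xi,\xi)+t\int_{\partial M}|\xi|^2 .\tag{11}$$

Now suppose that $\xi$ has compact support in the open balls. There $|dh|=|w|$, and integration by parts gives
$$\|\nabla\xi+t\,dh\otimes\xi\|^2=\|\nabla\xi\|^2+\int_M\big(t^2|w|^2-t\,\Delta h\big)|\xi|^2 .$$
Together with the Lichnerowicz formula, this turns (11) into
$$\|B_t\xi\|^2=\|\nabla\xi+t\,dh\otimes\xi\|^2+t(Q\xi,\xi)+\tfrac14(\mathrm{scal}\,\xi,\xi).\tag{12}$$
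Below, $C$ and $\delta$ denote positive constants independent of $t$ and $\xi$.

*Step 3: injectivity.* Choose smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ has compact support in the open balls and $\chi_2$ vanishes near their centres. Let $\xi\in\mathcal H^-$. By (12) and (11) respectively,
$$\|B_t(\chi_1\xi)\|^2\ge(t-C)\|\chi_1\xi\|^2,\qquad\|B_t(\chi_2\xi)\|^2\ge(\delta t^2-Ct)\|\chi_2\xi\|^2 .$$
Since $\chi_1d\chi_1+\chi_2d\chi_2=0$, we have pointwise
$$|B_t(\chi_1\xi)|^2+|B_t(\chi_2\xi)|^2=|B_t\xi|^2+\big(|d\chi_1|^2+|d\chi_2|^2\big)|\xi|^2 .$$
Hence, for large $t$,
$$\|B_t\xi\|^2\ge\frac t2\,\|\xi\|^2\qquad(\xi\in\mathcal H^-).\tag{13}$$

*Step 4: failure of surjectivity.* Fix one ball, with centre $p$. By Step 1, there is a smooth section $s$ of $S^+$, compactly supported in this ball, with $s(p)\ne0$ and $Qs(p)=0$. Put $\eta_t=e^{-th}s$. Then
$$\nabla\eta_t+t\,dh\otimes\eta_t=e^{-th}\nabla s,\qquad|\langle Qs,s\rangle|\le C|x| .$$
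For large $t$ we have $\|\eta_t\|^2\ge\delta t^{-n/2}$. So (12) gives
$$\|B_t\eta_t\|^2\le C\int_{\mathbb R^n}e^{-t|x|^2}(1+t|x|)\,dx\le C\,t^{1/2}\|\eta_t\|^2 .\tag{14}$$

Suppose that $\eta_t=B_t\xi$ for some $\xi\in\mathcal H^-$. Since $\eta_t$ vanishes on $\partial M$, formulas (4), (13) and (14) give
$$\|\eta_t\|^2=(B_t\xi,\eta_t)=(\xi,B_t\eta_t)\le\|\xi\|\,\|B_t\eta_t\|\le C\,t^{-1/4}\|\eta_t\|^2 .$$
This is impossible for large $t$. So $B_t:\mathcal H^-\to L^2(S^+)$ is not surjective. $\qquad\blacksquare$

## 5. Two remarks

1. Choosing the $e_i$ in (7) to be singular vectors of $df$ gives $2\lambda\le\operatorname{ess\,sup}|df|_1$ for every admissible $f$, where $|\cdot|_1$ is the trace norm. This is the refined inequality of [16].

2. The proofs of the inequality and of the "only if" statement apply to any nonzero Dirac bundle with a chirality operator over an oriented $M$, spin or not. The only change is that $\mathrm{scal}/4$ in (12) becomes the bounded curvature term of the Weitzenböck formula.
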